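# The one-bit theorem for bin-and-cancel from two single-user lemmas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai and Sabharwal proved that bin-and-cancel coding is within one bit of the capacity region of the Gaussian three-node full-duplex network with a side channel. We give a short, self-contained proof that uses only the two halves of the single-user Gaussian coding theorem. The main step turns any network code into a code for one observer, who decodes both messages by replaying the base station's encoder. The sum-rate bound then follows from the powers of three signals.

## 1. The theorem

A full-duplex base station sends a message $M_1$ to a downlink user while receiving a message $M_2$ from an uplink user, in a band of width $W_m$. The uplink user interferes with the downlink user, and can also reach it over a separate band of width $W_s=WW_m$.

Logarithms are to base 2, and $C(x)=\log(1+x)$. The *power* $\mathsf P(X)$ of a random sequence is the average of $\mathbb E X_t^2$ over its samples.

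The two bands are orthogonal, so the uplink user's power is the sum of its powers in them. As in [1], a code allots a fraction $\lambda\in[0,1]$ of that user's budget to the side band. Put

$$a=\mathrm{SNR}_1,\qquad b=(1-\lambda)\mathrm{SNR}_2,\qquad c=(1-\lambda)\mathrm{INR},\qquad d=\lambda\,\mathrm{SNR}_{\rm side}/W,$$

and let $s=WC(d)$. If $W=0$, there is no side band and $s=0$. After normalization, the channel is

$$Y_1=\sqrt a\,X_1+\sqrt c\,X_2+Z_1,\qquad Y_2=\sqrt b\,X_2+Z_2,\qquad Y_3=\sqrt d\,X_3+Z_3 .$$

Each input has power at most 1, and all noise samples are independent $\mathcal N(0,1)$.

A code of length $n$ uses $2n$ real samples of the main band and $2\lfloor Wn\rfloor$ of the side band.

- The messages are independent, and $M_i$ is uniform on $2^{nR_i}$ values. One unit of rate is therefore $W_m$ bit/s.
- $X_2$ and $X_3$ are functions of $M_2$.
- The base station may use what it has heard: $X_{1,t}$ is a function of $(M_1,Y_2^{t-1})$.
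- $M_1$ is decoded from $(Y_1,Y_3)$, and $M_2$ from $(M_1,Y_2)$.

The capacity region $\mathcal C$ consists of the limits of rate pairs of codes with $n\to\infty$ and error probability tending to zero. It is closed.

For $\beta\in[0,1]$, put

$$N=1+\beta c,\qquad p=C(\beta b).$$

Let $\mathcal R(\beta,\lambda)$ be the set of nonnegative pairs satisfying

$$
\begin{align}
R_1&\le C(a/N),\tag{1}\\
R_2&\le C(b),\tag{2}\\
R_2&\le p+s+\log\frac{1+c}{N},\tag{3}\\
R_1+R_2&\le p+s+\log\frac{1+a+c}{N}.\tag{4}
\end{align}
$$

The bin-and-cancel region of [1] is $\mathcal R_{\rm BC}=\bigcup_{\beta,\lambda}\mathcal R(\beta,\lambda)$. Section 5 checks that this agrees with the regime-by-regime description given there.

**Theorem** ([1, Theorem 2]). *For all channel parameters and all $W\ge0$:*

*(a) If $(R_1,R_2)\in\mathcal C$, then $\big((R_1-1)^+,(R_2-1)^+\big)\in\mathcal R_{\rm BC}$.*

*(b) $\mathcal R_{\rm BC}\subseteq\mathcal C$.*

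Each user thus loses at most $W_m$ bit/s. Relative to the total bandwidth, this is $1/(1+W)\le1$ bit/s/Hz.

## 2. Previous proofs and what is new

The original proof [1] has three parts.

1. The converse expands multi-letter entropies and imports an inequality from [4] to handle the base station's feedback. It then maximizes conditional entropies over correlated Gaussian inputs.
2. Achievability uses a coding theorem for a multiple-access channel with a side channel. It intersects two multiple-access regions and applies Fourier–Motzkin elimination.
3. The bounds are compared separately for $\mathrm{INR}<1$, for weak interference and for strong interference.

The simplest earlier route I know is to specialize the multi-antenna theorem of Bai, Dick and Sabharwal [2] to one antenna. Their power split becomes $\beta=1/(1+c)$, which removes the cases in part 3, and I use it too. Their proof retains the multiple-access lemma of [1] and the elimination. It derives the outer bound and evaluates the inner bound in separate appendices.

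For the network without a side band, Shen, Farsani and Yu [3] obtain a one-bit gap from a single-letter converse and a relaying inner bound.

**What is new here is the proof.** The constant, the bounds and the coding scheme are known.

- The converse is a reduction to one receiver, through the explicit signal (5) below. A two-step recursion handles the feedback, and three second moments give the sum-rate bound. This replaces the imported inequality, the single-letter network bound and the optimization over joint input distributions.
- Achievability writes down the rate split and applies one single-user estimate to every error event. It needs no multiple-access theorem and no elimination.

Several ingredients are classical. Giving one receiver enough information to decode both messages is the method of Kramer [5], following Sato and Carleial. Using the noisy interference as side information, and putting the private signal at the noise level, are due to Etkin, Tse and Wang [6]. See also [7] for a gap argument without cases and [8] for the sum bound under feedback. Superposition of common and private messages is from [9], and ignoring errors in the unwanted message is from [10]. Lemma 1 is the usual converse with feedback [11], and Lemma 2 is Shannon's threshold argument [12]. Both are proved below.

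## 3. Proof of (a)

**Lemma 1.** *Let $M$ be uniform on $K$ values and independent of $S$. Suppose each of the real observations $O_1,\dots,O_k$ is a function of $(M,S,O^{t-1})$ plus a $\mathcal N(0,1)$ variable independent of $(M,S,O^{t-1})$, where $t$ is its index. If $M$ can be decoded from $(S,O^k)$ with error probability at most $\varepsilon$, then*

$$(1-\varepsilon)\log K\le 1+\tfrac12\sum_t\log \mathbb E O_t^2 .$$

*Proof.* By Fano's inequality and the chain rule,

$$(1-\varepsilon)\log K-1\le I(M;O^k\mid S)\le\sum_t\big[h(O_t)-h(O_t\mid M,S,O^{t-1})\big].$$

The first entropy is at most $\frac12\log(2\pi e\,\mathbb E O_t^2)$, and the second equals $\frac12\log(2\pi e)$. ∎

By concavity of the logarithm, any $2n$ observations of power at most $v$ contribute at most $n\log v$ to this bound.

Now fix a code with error probability $\varepsilon$. Put $\beta=1/(1+c)$, so that $1-\beta c=\beta$, and define

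$$D\;=\;Y_2-\beta\sqrt{bc}\,\big(Y_1-\sqrt a\,X_1\big)\;=\;\beta\sqrt b\,\big(X_2-\sqrt c\,Z_1\big)+Z_2.\tag{5}$$

This is the base station's received signal minus a linear estimate of it, made from the interference at the downlink user.

**Step 1: an observer of $(Y_1,D,Y_3)$ can decode both messages.** Knowing $M_1$, $Y_1$ and $D$, one can replay the base station. For $t=1,2,\dots$:

- compute $X_{1,t}$ from $(M_1,Y_2^{t-1})$ with the base station's encoder;
- compute $Y_{2,t}=D_t+\beta\sqrt{bc}\,(Y_{1,t}-\sqrt a\,X_{1,t})$.

The observer decodes $M_1$ from $(Y_1,Y_3)$, recovers $Y_2$ by this replay, and runs the base station's decoder. It is correct whenever both original decoders are.

**Step 2: the sum rate.** List the samples of $Y_3$ first, followed by $Y_{1,1},D_1,Y_{1,2},D_2,\dots$. By the replay, the two messages and the earlier observations determine the current inputs. Each observation is therefore a function of the messages and earlier observations, plus a fresh noise sample. For $Y_{3,t}$ and $Y_{1,t}$, that sample is $Z_{3,t}$ and $Z_{1,t}$ respectively. For $D_t$ it is $Z_{2,t}$, by the first form of (5), because $Y_{1,t}$ has already been observed.

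Thus Lemma 1 applies with $M=(M_1,M_2)$ and no $S$. Inputs are independent of the noise samples at the same instant, so

$$
\begin{aligned}
\mathsf P(D)&\le 1+\beta^2b(1+c)=1+\beta b,\\
\mathsf P(Y_3)&\le 1+d,\\
\mathsf P(Y_1)&=1+\mathsf P(\sqrt a\,X_1+\sqrt c\,X_2)\le 2(1+a+c).
\end{aligned}
$$

The last line uses $(x+y)^2\le2x^2+2y^2$. The lemma gives

$$(1-\varepsilon)(R_1+R_2)\le p+s+\log(1+a+c)+1+\tfrac1n .$$

**Step 3: the individual rates.** For $M_1$, apply Lemma 1 with $S=(M_2,Z_2,Z_3)$ and $O=\sqrt a\,X_1+Z_1$. Here $(M_1,S)$ determines $X_1$, and $(S,O)$ determines $(Y_1,Y_3)$. For $M_2$, apply it with $S=M_1$ and $O=Y_2$. This gives

$$(1-\varepsilon)R_1\le C(a)+\tfrac1n,\qquad (1-\varepsilon)R_2\le C(b)+\tfrac1n .$$

Given $(R_1,R_2)\in\mathcal C$, take codes approaching it and pass to a subsequence along which $\lambda$ converges. All three bounds are continuous in $\lambda$. At the limiting value,

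$$R_1\le C(a),\qquad R_2\le C(b),\qquad R_1+R_2\le p+s+\log(1+a+c)+1.\tag{6}$$

**Step 4: the gap.** Keep this $\lambda$ and $\beta=1/(1+c)$. Then $1\le N\le2$ and $(1+\beta b)(1+c)=1+b+c$. The right sides of (1)–(4) are therefore at least

$$C(a)-1,\qquad C(b),\qquad C(b)-1,\qquad p+s+\log(1+a+c)-1,$$

respectively. By (6), the pair $(R_1-1,R_2-1)$ satisfies (1)–(4).

Taking positive parts preserves (1)–(3), whose right sides are nonnegative. If a coordinate becomes zero, (4) follows from (1) or (3), since $N\le1+c$. This proves (a). ∎

## 4. Proof of (b)

**Lemma 2.** *Fix $v,\sigma^2>0$ and $r<C(v/\sigma^2)$. Let $Y=X+Z$ in $\mathbb R^{2n}$, where $X\sim\mathcal N(0,vI)$ and $Z\sim\mathcal N(0,\sigma^2I)$ are independent. Consider at most $2^{nr}$ rivals, each distributed as $X$ and independent of $Y$. The rivals may depend on one another. With probability tending to 1, $X$ is strictly closer to $Y$ than every rival.*

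*Proof.* Let $f$ and $g$ be the densities of $Z$ and $Y$. The ratio $L(x)=f(Y-x)/g(Y)$ decreases with the distance from $x$ to $Y$. Choose $\tau$ with $r<\tau<C(v/\sigma^2)$.

By the law of large numbers, $\frac1n\log L(X)\to C(v/\sigma^2)$ in probability. Hence $L(X)>2^{n\tau}$ with probability tending to 1.

Each rival $X'$ has $\mathbb E[L(X')\mid Y]=1$. By Markov's inequality and the union bound, the probability that some rival has $L(X')>2^{n\tau}$ is at most $2^{n(r-\tau)}\to0$. ∎

Let $(R_1,R_2)\in\mathcal R(\beta,\lambda)$, for any $\beta$ and $\lambda$. Put as much of the uplink rate as possible on the side band and the private layer. That is, write

$$R_2=r_s+r_0+r_p,\qquad 0\le r_s\le s,\qquad 0\le r_p\le p,\qquad r_0=(R_2-s-p)^+ .$$

By (4) if $r_0>0$, and by (1) otherwise,

$$R_1+r_0\le\log\frac{1+a+c}{N}=C\!\left(\frac{a+(1-\beta)c}{N}\right).\tag{7}$$

**Encoding.** Fix $\theta\in(0,1)$. Write the downlink message as $m$ and the uplink message as $(j,k,l)$. These four indices take $\lfloor2^{\theta nr}\rfloor$ values, for $r=R_1,r_s,r_0,r_p$ respectively. In the language of [1], $(j,k)$ is the common message, $j$ is its bin, and $l$ is the private message.

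Draw independent codewords $x(m)$, $u(j,k)$, $w(j,k,l)$ and $q(j)$, with i.i.d. centered Gaussian entries of variances $1$, $1-\beta$, $\beta$ and $1$. Send

$$X_1=x(m),\qquad X_2=u(j,k)+w(j,k,l),\qquad X_3=q(j).$$

**Decoding.** The base station picks the point $\sqrt b\,\big(u(j',k')+w(j',k',l')\big)$ nearest to $Y_2$.

The downlink user first picks the point $\sqrt d\,q(\hat\jmath)$ nearest to $Y_3$. It then picks the point $\sqrt a\,x(m')+\sqrt c\,u(\hat\jmath,k')$ nearest to $Y_1$ and outputs $m'$. Its effective noise $\sqrt c\,w(j,k,l)+Z_1$ is white Gaussian of variance $N$, independent of all the $x$ and $u$ codewords.

**Errors.** An error requires a rival in one of the following rows to be at least as close as the true point. The last two rows are defined using the true $j$, since the first row covers $\hat\jmath\ne j$.

| Output | Rivals | Rate $\rho$ | $v$ | $\sigma^2$ | Why $\rho\le C(v/\sigma^2)$ |
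|---|---|---|---|---|---|
| $Y_3$ (if $W>0$) | $j'\ne j$ | $r_s/W$ | $d$ | $1$ | $r_s\le s$ |
| $Y_2$ | $(j',k')\ne(j,k)$ | $R_2$ | $b$ | $1$ | (2) |
| $Y_2$ | $(j',k')=(j,k)$, $l'\ne l$ | $r_p$ | $\beta b$ | $1$ | $r_p\le p$ |
| $Y_1$ | $m'\ne m$, $k'\ne k$ | $R_1+r_0$ | $a+(1-\beta)c$ | $N$ | (7) |
| $Y_1$ | $m'\ne m$, $k'=k$ | $R_1$ | $a$ | $N$ | (1) |

In the third and fifth rows, subtract the shared $u(j,k)$ term from the output and from all candidates. Every row then has the form of Lemma 2, with fewer than $2^{\theta n\rho}$ rivals. In the first row, read $Wn$ for $n$.

If $\rho=0$, there are no rivals. Otherwise $\theta\rho<C(v/\sigma^2)$, and this strict inequality also absorbs the rounding of $Wn$. By Lemma 2, the error probability averaged over codebooks tends to zero.

**Power.** The strict inequalities persist if all codeword variances are multiplied by a fixed $\eta<1$ close enough to 1. Each transmitted word then has empirical power with mean $\eta$ and variance $O(1/n)$. The same holds for its average over messages. By Chebyshev's inequality, the power constraints hold with probability tending to 1.

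Some sequence of codebooks therefore meets the constraints and has vanishing error. Thus $\theta(R_1,R_2)\in\mathcal C$, and letting $\theta\to1$ proves (b). ∎

## 5. Agreement with the original formulation

**The three regimes.** Proposition 1 of [1] lists (1)–(4) for $\mathrm{INR}\le\mathrm{SNR}_2$ and gives shorter formulas for stronger interference. Those formulas describe the same union.

If $\mathrm{INR}\ge\mathrm{SNR}_2$, then $1+\beta b\le N$. The right sides of (1) and (4) are then largest at $\beta=0$, where (3) follows from (2). So the union over $\beta$ is $\mathcal R(0,\lambda)$, the strong-interference region of [1].

If $\mathrm{INR}\ge\mathrm{SNR}_2(1+\mathrm{SNR}_1)$, then $\mathcal R(0,0)$ is the whole rectangle $[0,C(\mathrm{SNR}_1)]\times[0,C(\mathrm{SNR}_2)]$. This is the very-strong-interference region of [1], and it contains every $\mathcal R(\beta,\lambda)$.

**Complex channels.** Rotating the phases of inputs and outputs makes all gains nonnegative. A code with $n$ complex samples is then a code with $2n$ real samples, so (a) applies. The codes of Section 4 use no feedback, so their samples can be paired into complex ones, and (b) applies too.

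## References

1. J. Bai and A. Sabharwal, "Distributed full-duplex via wireless side-channels: bounds and protocols," *IEEE Trans. Wireless Commun.* 12(8), 2013. arXiv:1212.5300.
2. J. Bai, C. Dick and A. Sabharwal, "Vector bin-and-cancel for MIMO distributed full-duplex," arXiv:1402.0614.
3. K. Shen, R. K. Farsani and W. Yu, "Capacity limits of full-duplex cellular network," arXiv:1905.00944.
4. A. Sahai, V. Aggarwal, M. Yuksel and A. Sabharwal, "Capacity of all nine models of channel output feedback for the two-user interference channel," *IEEE Trans. Inf. Theory* 59, 2013. arXiv:1104.4805.
5. G. Kramer, "Outer bounds on the capacity of Gaussian interference channels," *IEEE Trans. Inf. Theory* 50(3), 581–586, 2004.
6. R. Etkin, D. Tse and H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory* 54, 2008. arXiv:cs/0702045.
7. E. Telatar and D. Tse, "Bounds on the capacity region of a class of interference channels," *Proc. IEEE ISIT*, 2007.
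8. C. Suh and D. Tse, "Feedback capacity of the Gaussian interference channel to within 2 bits," *IEEE Trans. Inf. Theory* 57, 2011. arXiv:1005.3338.
9. T. S. Han and K. Kobayashi, "A new achievable rate region for the interference channel," *IEEE Trans. Inf. Theory* 27, 1981.
10. H.-F. Chong, M. Motani, H. K. Garg and H. El Gamal, "On the Han–Kobayashi region for the interference channel," *IEEE Trans. Inf. Theory* 54, 2008.
11. T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.
12. C. E. Shannon, "Certain results in coding theory for noisy channels," *Information and Control* 1, 1957.
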